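\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{mathptmx}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\define}[1]{\textbf{#1}}
\newcommand{\free}{\mathbb{F}}
\newcommand{\fc}{\mathcal{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{\textbf{\Large Hyperbolic extensions of free groups via overlapping axes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

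\begin{abstract}
Dowdall and Taylor proved that a purely atoroidal subgroup of $\Out(\free)$ which quasi-isometrically embeds in the free factor complex determines a hyperbolic extension of the free group $\free$. We give a short proof. A pigeonhole argument shows that if a conjugacy class fails to flare along a geodesic of the subgroup, then primitive elements from the two ends of the geodesic have axes with a long overlap. An argument with Stallings folds shows that such overlaps are bounded. Neither stability of quasigeodesics in Outer space nor any growth estimate along folding paths is needed.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a free group $\free$ of finite rank $r\ge 3$ and identify it with its group of inner automorphisms. The preimage $E_\Gamma\le\Aut(\free)$ of a subgroup $\Gamma\le\Out(\free)$ is then an extension
\[1\longrightarrow \free\longrightarrow E_\Gamma\longrightarrow\Gamma\longrightarrow 1.\]
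When $\Gamma$ is hyperbolic, combination theorems \cite{BF92,MS} reduce hyperbolicity of $E_\Gamma$ to flaring: along a long geodesic of $\Gamma$, each conjugacy class of $\free$ should be at least twice as long at one of the ends as in the middle. We approach flaring through the following question.

\begin{quote}
\emph{What does a cyclic word look like if a complicated change of basis fails to make it much longer?}
\end{quote}

The answer is elementary, and it leads quickly to the main theorem of Dowdall and Taylor \cite{DT}.

\subsection{Statements of results}

An element of $\Out(\free)$ is \define{atoroidal} if no nontrivial conjugacy class of $\free$ is periodic under it. A subgroup is \define{purely atoroidal} if all of its elements of infinite order are atoroidal. The \define{factor complex} $\fc$ has a vertex for each conjugacy class of nontrivial proper free factors of $\free$, and two vertices are adjacent when they have nested representatives. We use only its $1$--skeleton, with edges of length one.

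\begin{theorem}[Dowdall--Taylor {\cite[Theorem 1.1]{DT}}]\label{thm:main}
Let $\Gamma\le\Out(\free)$ be finitely generated and purely atoroidal. If an orbit map $\Gamma\to\fc$ is a quasi-isometric embedding, then $E_\Gamma$ is a hyperbolic group.
\end{theorem}

We deduce this from two statements about $\free$ that do not involve $\Gamma$. Proposition~\ref{prop:tiling} answers the question above. If no nontrivial conjugacy class is short in both of two bases $X$ and $Y$, then a cyclic $X$--word whose length at most doubles when it is rewritten in $Y$ is made of pieces of elements of $Y$, and these pieces are long on average. Proposition~\ref{prop:overlap} says, roughly, that two primitive elements with a long common cyclic subword cannot lie far out in opposite directions in $\fc$.

Two substantial results are quoted, both from papers on which the original proof also rests. One is the Mj--Sardar combination theorem. The other is the theorem of Bestvina and Feighn that $\fc$ is hyperbolic and that geodesics of Outer space project to unparameterized quasigeodesics. They are stated in Section~\ref{sec:prelim}. No result of \cite{DT} is assumed.

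\subsection{Earlier proofs and related results}

Brinkmann \cite{Br} showed that every atoroidal automorphism has a hyperbolic mapping torus. Bestvina, Feighn and Handel \cite{BFH} treated groups generated by high powers of two independent, atoroidal, fully irreducible automorphisms; for arguments with currents see Kapovich--Lustig \cite{KL} and Uyanik \cite{Uy}. Our overall plan goes back to \cite{BFH}: a loop that does not grow must follow a lamination, and it cannot follow two different laminations at once. Here finite words replace the laminations, and there are no train track maps.

The proof in \cite{DT} has two long stages. The first (\S\S3--5 there) uses the Bestvina--Feighn projections to folding paths, and their contraction property, to show that geodesics of $\Gamma$ fellow travel folding paths in Outer space. Hamenst\"adt and Hensel \cite{HH} obtain a stability theorem of this kind by other means, using lines of minima and the boundary of $\fc$. The second stage (\S6) estimates the legal and illegal lengths of a loop along those folding paths. We bypass both stages, and accordingly we do not recover the stability theorem.

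Several ideas below are borrowed. The reduction to flaring of conjugacy classes, and the use of the atoroidal hypothesis through finiteness of stabilizers, come from \cite{DT}; we include short proofs. The pigeonhole argument of Section~\ref{sec:long} is a relative of the device of closing up a run of surviving illegal turns into a short loop, found in \cite[\S5]{BF14} and \cite[Lemma 6.7]{DT}. Proposition~\ref{prop:overlap} is in the spirit of the correspondence between laminations and points of $\partial\fc$ developed in \cite{BR,Ha,NPR} and applied to $E_\Gamma$ in \cite{DKT}, but its proof uses none of that theory.

\subsection{Outline of proof}

Fix a basis $X$ with Cayley tree $T_X$. A long geodesic of $\Gamma$ centered at the identity carries $X$ to a basis at each of its ends. In Section~\ref{sec:short} the quasi-isometric embedding is used to bound the overlap in $T_X$ between axes of short primitive elements from these two bases. An unbounded sequence of overlaps would converge to a line. We construct maps of trees $U\to V\to T$ that do not fold this line, with $U$ and $T$ far out on one side of $T_X$ in $\fc$ and $V$ far out on the other. This gives a geodesic of Outer space whose projection backtracks a long way, which is impossible.

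In Section~\ref{sec:long} the atoroidal hypothesis is used to show that the axis of an element which does not grow toward one end is tiled by long pieces of short primitive axes from that end. An element that grows toward neither end would have two such tilings, and superimposing them would produce a long overlap. Flaring and Theorem~\ref{thm:main} follow in Section~\ref{sec:flare}.

\section{Preliminaries}\label{sec:prelim}

We use freely the basic properties of hyperbolic spaces: triangles are thin, quasigeodesics stay close to geodesics with the same endpoints, and a geodesic space that quasi-isometrically embeds in a hyperbolic space is hyperbolic \cite[III.H.1]{BH}.

\subsection{Trees, lines and folds}

By a \define{tree} we mean a simplicial tree with edges of length one and a free cocompact action of $\free$. Vertices of valence two are allowed. Unless stated otherwise, trees are \define{minimal}, that is, they have no vertices of valence one. The \define{volume} $\vol(S)$ is the number of edges of $S/\free$. A \define{natural edge} is a maximal segment whose interior vertices have valence two. There are at most $3r-3$ orbits of natural edges, so one of them has length at least $\vol(S)/(3r-3)$.

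The Cayley tree of a basis $X$ is denoted $T_X$, with metric $d_X$. We write $\abs{g}_X$ for word length and $\norm{g}_X$ for cyclically reduced length, which is the translation length of $g$ in $T_X$.

A \define{line} $\ell$ is an unordered pair of distinct points of $\partial\free$. It is realized in each tree $S$ by a biinfinite geodesic $\ell_S$. The axis of a nontrivial element is an example. A sequence of lines converges to $\ell$ if and only if each finite segment of $\ell_S$ is eventually contained in their realizations; this holds for any choice of $S$.

A \define{morphism} $S\to T$ is an equivariant map that takes each edge isometrically onto an edge. It is injective on a subtree unless two adjacent edges of that subtree have the same image. If two adjacent edges do have the same image, we may \define{fold} them, that is, identify them equivariantly \cite{St}. The morphism then factors through a possibly nonminimal tree of volume $\vol(S)-1$. Because the action on $T$ is free, the two vertices identified by the fold lie in different orbits, so the fold is a homotopy equivalence of quotient graphs. We write
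\[S\succ_\ell T\]
if some morphism $S\to T$ is injective on $\ell_S$. Such a morphism takes $\ell_S$ isometrically onto $\ell_T$, and does the same for every translate of $\ell$.

\subsection{The factor complex and Outer space}

For a tree $S$, let $\pi(S)$ be the set of vertices of $\fc$ represented by connected subgraphs of $S/\free$. It is nonempty and has diameter at most $4$ \cite[Lemma 3.1]{BF14}. When working in $\fc$, we let $S$ stand for any vertex of $\pi(S)$, and a primitive element $c$ for the vertex given by $\langle c\rangle$. The symbol $[\,\cdot\,,\cdot\,]_\fc$ denotes any geodesic with the indicated endpoints. The word \define{near} always means within a distance in $\fc$ that depends only on $r$.

Rescaling $S/\free$ to have total length one gives a point $\bar S$ of Outer space. The \define{Lipschitz distance} $d(\bar S,\bar T)$ is the logarithm of the least Lipschitz constant of a map $\bar S\to\bar T$ that respects the identifications of the fundamental groups with $\free$. It is not symmetric, but any two points are joined by a directed geodesic \cite{FM}.

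\begin{theorem}[Bestvina--Feighn {\cite[Main Theorem and Proposition 9.2]{BF14}}]\label{thm:BF}
The complex $\fc$ is hyperbolic. The image under $\pi$ of any directed geodesic of Outer space is an unparameterized quasigeodesic, with constants depending only on $r$.
\end{theorem}

Outer space enters our argument only through the next lemma.

\begin{lemma}[No backtracking]\label{lem:three}
If $U\succ_\ell V\succ_\ell T$ for some line $\ell$, then $V$ is near $[U,T]_\fc$.
\end{lemma}

\begin{proof}
Orient $\ell_U$. As $U/\free$ is finite, some $\beta\in\free$ carries one of its oriented edges to a later one. Every pair of adjacent edges on the axis of $\beta$ then lies in a translate of $\ell_U$. Hence the composite $U\to V\to T$ is injective on this axis, and $\beta$ has the same translation length in all three trees.

After rescaling, $\bar U\to\bar V$ has Lipschitz constant $\vol(U)/\vol(V)$ and stretches $\beta$ by exactly this factor. So $d(\bar U,\bar V)=\log(\vol(U)/\vol(V))$, and likewise for the pairs $(V,T)$ and $(U,T)$. It follows that $d(\bar U,\bar V)+d(\bar V,\bar T)=d(\bar U,\bar T)$. Thus $\bar V$ lies on a directed geodesic from $\bar U$ to $\bar T$, and Theorem~\ref{thm:BF} applies.
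\end{proof}

A basis $X$ is fixed from now on. Given a basis $Y$, call an element \define{$Y$--short} if it is conjugate to $y$ or to $yz$ for distinct $y,z\in Y$. Such an element is primitive. It lies within distance one of $\pi(T_Y)$, because $\langle y,z\rangle$ is a proper free factor. A \define{$Y$--segment} is a segment of $T_X$ contained in the axis of a $Y$--short element.

For $\gamma\in\Out(\free)$, let $\gamma X$ be the image of $X$ under a chosen automorphism representing $\gamma$. Then
\[\pi(T_{\gamma X})=\gamma\cdot\pi(T_X)\qquad\text{and}\qquad\norm{\alpha}_{\gamma X}=\norm{\gamma\inv(\alpha)}_X.\]

\subsection{The combination theorem}\label{sec:bundle}

Let $\Gamma\le\Out(\free)$ be generated by finitely many nontrivial elements, and generate $E_\Gamma$ by $X$ together with lifts of these elements. The induced map of Cayley graphs is a metric graph bundle in the sense of Mj and Sardar \cite[Example 1.8]{MS}. The fiber over each vertex is a copy of $T_X$, in which the \define{fiber distance} between vertices $u$ and $u'$ is $\abs{u\inv u'}_X$.

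A \define{$K$--qi lift} of a geodesic $(\gamma_{-N},\dots,\gamma_N)$ in $\Gamma$ is a $K$--quasigeodesic, defined on $[-N,N]$, in the Cayley graph of $E_\Gamma$ that lies over $\gamma_i$ at each integer time $i$. The \define{flaring condition} asks that for every $K\ge1$ there be $\lambda>1$ and positive integers $N,M$ such that the fiber distances $D_i$ between any two $K$--qi lifts of any such geodesic satisfy
\[D_0\ge M\quad\Longrightarrow\quad\max\{D_{-N},D_N\}\ge\lambda D_0.\]

\begin{theorem}[Mj--Sardar {\cite[Theorem 4.3]{MS}}]\label{thm:MS}
If $\Gamma$ is hyperbolic and the flaring condition holds, then $E_\Gamma$ is hyperbolic.
\end{theorem}

The theorem in \cite{MS} concerns general bundles, and also requires that the fibers be uniformly hyperbolic with uniformly dense barycenters of ideal triangles. This holds here, since every vertex of $T_X$ is the center of an ideal tripod.

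\section{Quasi-isometric orbits imply short overlaps}\label{sec:short}

The goal of this section is the following proposition, which we apply to $\Gamma$ in Corollary~\ref{cor:short}. The important feature is that $\kappa$ does not depend on the bases.

\begin{proposition}[Overlapping axes]\label{prop:overlap}
There is a constant $\kappa=\kappa(r)$ such that for any bases $Z,Z'$ there is $s\ge1$ with the following property. If the axes in $T_X$ of primitive elements $c$ and $c'$ share a segment of length $s$, then $[c,T_Z]_\fc$ and $[c',T_{Z'}]_\fc$ come within distance $\kappa$ of each other.
\end{proposition}

We need two lemmas. The first supplies trees of large volume along these geodesics. The second shows that a tree of large volume can be redirected to a different target while hardly moving in $\fc$.

\begin{lemma}[Trees of prescribed volume]\label{lem:volume}
Let $c_i$ be primitive elements whose axes converge to a line $\ell$, let $Z$ be a basis, and let $j\ge r$ be an integer. After passing to a subsequence, there is a tree $S\succ_\ell T_Z$ of volume $j$ that is near $[c_i,T_Z]_\fc$ for all $i$.
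\end{lemma}

\begin{proof}
First fix $i$. Extend $c_i$ to a basis $Y=\{c_i,y_2,\dots,y_r\}$ and pick a vertex $x$ on the axis of $c_i$ in $T_Z$. Map $T_Y$ to $T_Z$ by $g\mapsto gx$ on vertices and linearly on edges. Subdividing gives a morphism $S_0\to T_Z$ that is injective on the axis of $c_i$. Replacing $y_2$ by $y_2c_i^m$ for large $m$, we may assume that $\vol(S_0)\ge j$.

At each vertex of $S_0$ there are two edges with different images. This is clear at subdivision vertices, and every other vertex lies on a translate of the axis of $c_i$. The property persists under folds, so folding never creates a vertex of valence one. Fold until the morphism is injective, and hence an isomorphism. The volume drops to $r$ in steps of one, so we pass through a tree $S$ of volume $j$. Both $S_0\to S$ and $S\to T_Z$ are injective on the axis of $c_i$. As $\langle c_i\rangle$ represents a vertex of $\pi(S_0)$, Lemma~\ref{lem:three} shows that $S$ is near $[c_i,T_Z]_\fc$.

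The tree $S$ and its morphism to $T_Z$ are determined by a graph with $j$ oriented edges labeled by elements of $Z$. There are finitely many such graphs, so along a subsequence neither the tree nor the morphism depends on $i$. Each finite segment of $\ell_S$ lies in the axis of $c_i$ for large $i$, so the morphism is injective on $\ell_S$.
\end{proof}

\begin{lemma}[Changing the target]\label{lem:target}
For every basis $Z$ and tree $V$ there is an integer $j\ge r$ with the following property. If $S\succ_\ell T_Z$ and $\vol(S)\ge j$, then there is a tree $U\succ_\ell V$ with $\pi(U)\cap\pi(S)\ne\emptyset$.
\end{lemma}

\begin{proof}
Fix an equivariant map $h\colon T_Z\to V$ that takes vertices to vertices and is linear on edges. It is a $C$--quasi-isometry for some $C\ge1$. It collapses no edge, since the vertices of $T_Z$ form one orbit and the action on $V$ is free. Let $\phi\colon S\to V$ be the given morphism $S\to T_Z$ followed by $h$. On each translate of $\ell_S$, the map $\phi$ is a $C$--quasigeodesic. Let $J=[a,b]$ be a natural edge of $S$ of length at least $j/(3r-3)$.

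We first find, after resubdividing $S$, a morphism $\psi\colon S\to V$ and an edge $e$ such that
\begin{itemize}
\item[$(*)$] on any translate of $\ell_S$ containing $e$, no other edge has the same image as $e$.
\end{itemize}
A line that contains an edge of $J$ contains all of $J$. So if no translate of $\ell_S$ contains $J$, we may take $\psi=\phi$, subdivide to make it a morphism, and let $e$ be any edge of $J$.

Otherwise $\phi|_J$ is a $C$--quasigeodesic, and the choice of $j$ makes $[\phi(a),\phi(b)]$ as long as we please. Obtain $\psi$ from $\phi$ by mapping $J$ linearly onto $[\phi(a),\phi(b)]$, and doing the same on the translates of $J$. Note that $\psi(J')\subset\phi(J')$ for every natural edge $J'$. Resubdivide so that $\psi$ is a morphism, let $e$ be a middle edge of $J$, and let $y$ be the midpoint of $\psi(e)$.

Suppose that $(*)$ fails on some translate of $\ell_S$. The offending edge lies outside $J$, so this translate contains points $x\in J$ and $x'\notin J$ with $\phi(x)=y=\phi(x')$. In the original metric of $S$ these points are at most $C^2$ apart, and $a$ or $b$ lies between them. Hence $y$ is within $C^3+C$ of $\phi(a)$ or $\phi(b)$. If $j$ is large enough in terms of $C$ and $r$, this contradicts the choice of $e$. This proves $(*)$.

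Now, as long as $\psi$ is not injective on $\ell_S$, fold two adjacent edges of $\ell_S$ that have the same image, allowing nonminimal trees. By $(*)$, neither edge is a translate of $e$, so $e$ is identified with no other edge. The new realization of each translate of $\ell$ lies in the image of the old one. Therefore $(*)$ still holds after the fold. The volume decreases, so the process stops, and the minimal subtree $U$ of the last tree satisfies $U\succ_\ell V$.

Finally, removing the open edge $e$ from $S/\free$ leaves at least one noncontractible component, which represents a vertex of $\pi(S)$. The folds do not involve $e$ and are homotopy equivalences on its complementary components. So the same vertex is represented by a subgraph of the last quotient graph, and hence by a subgraph of its core $U/\free$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Let $c_i,c_i'$ be primitive elements whose axes in $T_X$ share segments of length tending to infinity. It is enough to show that $[c_i,T_Z]_\fc$ and $[c_i',T_{Z'}]_\fc$ come near each other for some $i$. Conjugate each pair so that a middle vertex of the shared segment is the identity. Along a subsequence, both sequences of axes converge to the same line $\ell$.

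Take $j$ from Lemma~\ref{lem:target} for the basis $Z'$ and the target $T_Z$. Apply Lemma~\ref{lem:volume} to $c_i'$, $Z'$ and $j$, and then change the target. Along a subsequence we obtain a tree
\[V\succ_\ell T_Z\quad\text{that is near }[c_i',T_{Z'}]_\fc.\]
Next take $j$ from Lemma~\ref{lem:target} for the basis $Z$ and the target $V$. Apply Lemma~\ref{lem:volume} to $c_i$, $Z$ and this $j$, and change the target again. Along a further subsequence we obtain a tree
\[U\succ_\ell V\quad\text{that is near }[c_i,T_Z]_\fc.\]
By Lemma~\ref{lem:three}, $V$ is near $[U,T_Z]_\fc$. By thinness of triangles, every point of $[U,T_Z]_\fc$ is near $[c_i,T_Z]_\fc$. Thus $V$ is near both $[c_i,T_Z]_\fc$ and $[c_i',T_{Z'}]_\fc$.
\end{proof}

\begin{corollary}\label{cor:short}
Let $\Gamma\le\Out(\free)$ be finitely generated, and suppose that an orbit map $\Gamma\to\fc$ is a quasi-isometric embedding. Then there are $k,s\ge1$ such that, for every geodesic $(\gamma_{-N},\dots,\gamma_N)$ in $\Gamma$ with $\gamma_0=1$ and $N\ge k$, no segment of length $s$ is both a $\gamma_NX$--segment and a $\gamma_{-N}X$--segment.
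\end{corollary}

\begin{proof}
Fix $A\in\pi(T_X)$. The sequence $\gamma_iA$ is a quasigeodesic in $\fc$, with constants independent of the geodesic. Let $c$ be $\gamma_NX$--short and let $c'$ be $\gamma_{-N}X$--short, so that they are near $\gamma_NA$ and $\gamma_{-N}A$ respectively. By stability of quasigeodesics in $\fc$, there is a constant $R$, depending only on the orbit map, such that for all $0\le k\le N$ the geodesics
\[[c,T_{\gamma_kX}]_\fc\qquad\text{and}\qquad[c',T_{\gamma_{-k}X}]_\fc\]
lie in the $R$--neighborhoods of $\{\gamma_iA: i\ge k\}$ and $\{\gamma_iA:i\le-k\}$ respectively. The distance between these two sets tends to infinity with $k$, uniformly over all geodesics. Fix $k$ so that it exceeds $2R+\kappa$. There are only finitely many possibilities for the pair $(Z,Z')=(\gamma_kX,\gamma_{-k}X)$. The largest of the corresponding constants $s$ from Proposition~\ref{prop:overlap} has the required property.
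\end{proof}

\section{Slow growth implies long overlaps}\label{sec:long}

Let $\alpha\in\free$ be nontrivial and let $Y$ be a basis. A \define{$Y$--tiling} for $\alpha$ is an $\alpha$--invariant subdivision, at vertices, of the axis of $\alpha$ in $T_X$ into $Y$--segments. If it has $t$ tiles per period of $\alpha$, its \define{mean length} is $\norm{\alpha}_X/t$.

\begin{proposition}[Long tiles or a common short element]\label{prop:tiling}
For every $s\ge1$ there is $B=B(r,s)$ with the following property. If $Y$ is a basis and $\alpha\ne1$ satisfies $\norm{\alpha}_Y\le2\norm{\alpha}_X$, then at least one of the following holds:
\begin{itemize}
\item[(i)] $\alpha$ has a $Y$--tiling of mean length at least $s$;
\item[(ii)] some $g\ne1$ has $\norm{g}_X\le B$ and $\norm{g}_Y\le B$.
\end{itemize}
\end{proposition}

The statement is unaffected by conjugating the basis $Y$, so we begin by choosing a good conjugate.

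\begin{lemma}\label{lem:base}
Suppose that $Y$ minimizes $\sum_{y\in Y}\abs{y}_X$ among the bases $gYg\inv$. If $v,v'\in\free$ are adjacent in $T_Y$, then the segment $[v,v']$ of $T_X$ is a $Y$--segment.
\end{lemma}

\begin{proof}
By equivariance it suffices to consider $[1,y]$ with $y\in Y$. Write all elements as reduced $X$--words. If $y$ is cyclically reduced, then $[1,y]$ lies on its axis. Otherwise $y$ and $y\inv$ begin with the same letter $a$. If exactly $n_a$ of the $2r$ words in $Y^{\pm1}$ begin with $a$, then passing to $a\inv Ya$ changes the total length by $2r-2n_a$. Hence $n_a\le r$, and at most $r-2$ of these words other than $y^{\pm1}$ begin with $a$. Among the $r-1$ elements of $Y\setminus\{y\}$ there is therefore a $z$ such that neither $z$ nor $z\inv$ begins with $a$. The word $yz$ is cyclically reduced as written, so its axis contains $[1,y]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tiling}]
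Conjugate $Y$ as in Lemma~\ref{lem:base}, and put $n=\norm{\alpha}_X$ and $m=\norm{\alpha}_Y\le2n$. Orient the axes of $\alpha$ in $T_X$ and $T_Y$ in the direction of translation. Let $(v_i)_{i\in\Z}$ be the consecutive vertices of the axis in $T_Y$. Regard $v_i\in\free$ as a vertex of $T_X$, and let $p_i$ be the closest point to it on the axis in $T_X$. Then $v_{i+m}=\alpha v_i$ and $p_{i+m}=\alpha p_i$.

Call $i$ a \define{record} if $p_i>p_{i'}$ for all $i'<i$. Since $p_i$ tends to the two ends of the axis as $i\to\pm\infty$, records exist. They form an $m$--periodic set, say with $t$ elements per period. List them in increasing order as $(i_k)_{k\in\Z}$, and put $w_k=v_{i_k}$ and $q_k=p_{i_k}$. For $i=i_k$ we have $p_{i-1}\le q_{k-1}<q_k=p_i$, so that in $T_X$
\[[q_{k-1},q_k]\subset[p_{i-1},p_i]\subset[v_{i-1},v_i].\]
By Lemma~\ref{lem:base}, the points $q_k$ define a $Y$--tiling of mean length $n/t$. If $n/t\ge s$ then (i) holds, so assume that $t>n/s$.

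Consider the triples $\tau_k=(w_{k-1},w_k,w_{k+1})$. The entries of $\tau_k$ project to the distinct points $q_{k-1}<q_k<q_{k+1}$, so $q_k$ is the median of $\tau_k$ in $T_X$. Consequently, for $g\in\free$,
\begin{equation}\label{eq:median}
g\tau_k=\tau_{k'}\quad\Longrightarrow\quad gw_k=w_{k'}\ \text{ and }\ gq_k=q_{k'}.
\end{equation}

Over one period the distances $d_Y(w_{k-1},w_{k+1})$ sum to $2m<4st$. Thus at least half of the triples have diameter at most $8s$ in $T_Y$. The number of $\free$--orbits of vertex triples of such diameter is bounded by a constant $P=P(r,s)$. So there is an orbit that contains $\tau_k$ for at least $t/(2P)>n/(2sP)$ values of $k$ per period.

For successive values $k<k'$ of this kind, consider $d_Y(w_k,w_{k'})+d_X(q_k,q_{k'})$. Over one period these quantities sum to $m+n\le3n$, so one of them is at most $6sP$. The element $g$ with $g\tau_k=\tau_{k'}$ is nontrivial. By \eqref{eq:median} it moves a point of $T_Y$ and a point of $T_X$ by at most $6sP$. This gives (ii) with $B=6sP$.
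\end{proof}

\begin{corollary}\label{cor:long}
Let $\Gamma\le\Out(\free)$ be purely atoroidal and let $s\ge1$. For all but finitely many $\gamma\in\Gamma$, every $\alpha\ne1$ with $\norm{\gamma\inv(\alpha)}_X\le2\norm{\alpha}_X$ has a $\gamma X$--tiling of mean length at least $s$.
\end{corollary}

\begin{proof}
The stabilizer in $\Gamma$ of a nontrivial conjugacy class is a torsion group. It is therefore finite, because $\Out(\free)$ has a torsion-free subgroup of finite index \cite{BT}. If alternative (ii) of Proposition~\ref{prop:tiling} holds for $Y=\gamma X$, then $\gamma$ carries one of the finitely many nontrivial classes of $X$--length at most $B$ to such a class. Only finitely many $\gamma\in\Gamma$ can do so.
\end{proof}

\section{Flaring and hyperbolicity of $E_\Gamma$}\label{sec:flare}

Comparing the two corollaries gives a form of the conjugacy flaring property of \cite{DT}.

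\begin{proposition}[Conjugacy flaring]\label{prop:flare}
Let $\Gamma$ satisfy the hypotheses of Theorem~\ref{thm:main}. There is $N\ge1$ such that, for every geodesic $(\gamma_{-N},\dots,\gamma_N)$ in $\Gamma$ with $\gamma_0=1$ and every nontrivial $\alpha\in\free$,
\[\max\bigl\{\norm{\gamma_{-N}\inv(\alpha)}_X,\ \norm{\gamma_N\inv(\alpha)}_X\bigr\}>2\norm{\alpha}_X.\]
\end{proposition}

\begin{proof}
Take $k$ and $s$ from Corollary~\ref{cor:short}. Apply Corollary~\ref{cor:long} with $2s$ in place of $s$, and choose $N\ge k$ larger than the word length of every exceptional element. If the inequality fails for $\alpha$, then $\alpha$ has a $\gamma_NX$--tiling and a $\gamma_{-N}X$--tiling, each with at most $\norm{\alpha}_X/(2s)$ tiles per period. Their common refinement has at most $\norm{\alpha}_X/s$ pieces per period, so one piece has length at least $s$. This contradicts Corollary~\ref{cor:short}.
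\end{proof}

It remains to pass from conjugacy classes to fiber distances. The argument is a condensed version of the proof of \cite[Proposition 8.1]{DT}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The group $\Gamma$ quasi-isometrically embeds in $\fc$, so it is hyperbolic. By Theorem~\ref{thm:MS} we need only check the flaring condition.

Let $N$ be as in Proposition~\ref{prop:flare}, and consider two $K$--qi lifts of a geodesic $(\gamma_{-N},\dots,\gamma_N)$. Let $u_i,u_i'\in E_\Gamma$ be vertices of the fiber over $\gamma_i$ closest to the two lifts at time $i$. The fiber distance $D_i$ differs from $\abs{u_i\inv u_i'}_X$ by at most one. After translating we may assume that $u_0=1$, so that $\gamma_0=1$ and $a=u_0'$ belongs to $\free$. Choose a letter $x\in X^{\pm1}$ that cancels with neither end of $a$. Then $\alpha=ax$ is cyclically reduced and $\norm{\alpha}_X=\abs{a}_X+1\ge D_0$.

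For $i=\pm N$, write
\[u_i\inv u_i'=\bigl(u_i\inv\alpha\,u_i\bigr)\cdot\bigl(u_i\inv x\inv a\inv u_i'\bigr).\]
The first factor represents the conjugacy class $\gamma_i\inv(\alpha)$. Both $u_i$ and $a\inv u_i'$ have word length at most $KN+K+1$ in $E_\Gamma$. Hence the second factor lies in a finite subset of $\free$ that depends only on $K$ and $N$. Let $C$ bound the $X$--lengths of the elements of this subset. Proposition~\ref{prop:flare} now gives
\[\max\{D_{-N},D_N\}\ \ge\ 2\norm{\alpha}_X-C-1\ \ge\ 2D_0-C-1.\]
The right side is at least $\frac32D_0$ once $D_0\ge2C+2$. So the flaring condition holds with $\lambda=\frac32$, and $E_\Gamma$ is hyperbolic.
\end{proof}

\end{document}
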